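\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Min}{M_{\rm in}}
\newcommand{\DX}{{\cal D}_X}

\begin{document}

\begin{center}
{\Large\bf Reconstructing the Superheavy Scales\\[2mm]
of Supersymmetric Unification from LHC / LC Data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Superpartner masses can be extrapolated precisely to the scale at which the
gauge couplings cross. That scale is not the mass of any particle, and the
threshold corrections there are usually counted as a model-dependent error.
We turn them into measurements. In $SU(5)$ theories with minimal-supergravity
soft terms and an arbitrary superheavy Higgs sector, the gaugino and sfermion
parameters determine the $X$ boson mass, the gravitino mass and the scale of
universality, in closed form at next-to-leading order. For minimal
third-generation Yukawa couplings they also determine the colour-triplet Higgs
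mass. The residual dependence of the $X$ boson mass on the Higgs sector is
loop-suppressed, and its leading logarithms are bounded to all orders.
Accuracies are estimated for the reference point SPS1a.
\end{abstract}

\section{Physics Base}

If superpartners are found, their masses will carry information on physics near
$10^{16}$~GeV. Allanach et al.~\cite{A}, building on Ref.~\cite{BPZ}, showed how
much can be learned by combining the LHC with an $e^+e^-$ linear collider (LC).
For the minimal supergravity (mSUGRA) point SPS1a they evolved the measured
parameters to the scale $M_U$ where $\alpha_1=\alpha_2$, and their fit recovered
$M_{1/2}$ and $M_0$ to $0.2$~GeV. Later work refined the fits~\cite{Adam} and
replaced part of the evolution by renormalization group
invariants~\cite{Carena}. These analyses end with the parameters of the minimal
supersymmetric standard model (MSSM) at the high scale.

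The superheavy particles themselves remain out of reach. In particular, the mass
$M_X$ of the $X,Y$ gauge bosons, which governs $p\to e^+\pi^0$, is not fixed by
the gauge couplings. In minimal $SU(5)$ these give the colour-triplet mass $M_T$
and the product $M_X^2M_\Sigma$ with the adjoint Higgs mass~\cite{HMY}. This is
still the standard way to constrain the spectrum~\cite{Ellis,Hor}. In other
models they give other products~\cite{Pok}.

The soft terms also feel the superheavy fields. One-loop thresholds are known
for gauginos~\cite{HMG,Kribs} and, in minimal $SU(5)$, for
scalars~\cite{PP,MNY}. Sfermion masses are known to reflect the pattern of
symmetry breaking~\cite{KMY} and, within a given model, the running above
$M_U$~\cite{AN,Baer}. The top Yukawa coupling splits the stau from the
selectron~\cite{BH}.

This report carries the reconstruction through the threshold without specifying
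the Higgs sector.
{\bf (i)} For mSUGRA soft terms the one-loop boundary conditions,
Eqs.~(\ref{gaugino}), (\ref{scalar}) and (\ref{stau}), contain only four new
quantities: $M_X$, $M_T$, the scale of universality $\Min$ and the gravitino
mass.
{\bf (ii)} They can be solved for all four, Eqs.~(\ref{invm})--(\ref{invT}).
{\bf (iii)} The effect on $M_X$ of arbitrary split multiplets at lower scales
obeys the bound~(\ref{bound}).

The tree-level step follows Hall, Lykken and Weinberg~\cite{HLW}, and the loop
methods are those of Refs.~\cite{AGLR,IS}. The gaugino relation is an instance of
the ultraviolet insensitivity of anomaly mediation~\cite{BMP} and serves here as
an input. What is new, to our knowledge, is the determination of the superheavy
scales for a general Higgs sector, together with the bound.

\section{Minimal Supergravity at the Unification Threshold}

We consider perturbative $SU(5)$ theories with canonical kinetic terms and the
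following properties.
\begin{itemize}
\item[(a)] The chiral fields $\phi^i$ and the invariant superpotential $W$ are
arbitrary. A supersymmetric vacuum $v$ breaks $SU(5)$ to the Standard Model
group and leaves only the MSSM fields light.
\item[(b)] The first generation is a ${\bf 10}+\bar{\bf 5}$ with negligible
superpotential couplings.
\item[(c)] At the scale $\Min$ the gaugino mass is $M_{1/2}\neq0$, and
\begin{equation}
V_{\rm soft}=M_0^2|\phi|^2+\big[m\,\phi^iW_i+(A_0-3m)W+{\rm h.c.}\big].
\label{soft}
\end{equation}
\item[(d)] The third-generation ${\bf 10}$ couples only through
$y_t\,{\bf 10\,10\,5}_H$ and $y_\tau\,{\bf 10}\,\bar{\bf 5}\,\bar{\bf 5}_H$, and
the light doublets lie in these two Higgs multiplets. This is needed only for
the statements involving the stau.
\end{itemize}
Here $W_i=\partial W/\partial\phi^i$, and $|m|$ is the gravitino mass. Cubic terms
have the soft coefficient $A_0$, and quadratic terms have $B_0=A_0-m$. Strict
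mSUGRA also has $M_0=|m|$, which we do not impose. The soft parameters are real,
with the sign conventions of Ref.~\cite{Martin}, and we use the $\overline{DR}'$
scheme~\cite{DRp}.

Next-to-leading order (NLO) means two-loop MSSM running, as in Ref.~\cite{A},
with one-loop matching at a scale $\mu\sim M_U$. Logarithms of ratios of
superheavy scales count as order one, and $\kappa=\alpha_U/4\pi$. The group
factors are collected in Table~\ref{casimir}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c||ccc|cc|}
\hline
$j$ & $Q$ & $U$ & $E$ & $D$ & $L$\\ \hline\hline
$Y_j$ & 1/6 & $-2/3$ & 1 & 1/3 & $-1/2$\\
$C_1(j)$ & 1/60 & 4/15 & 3/5 & 1/15 & 3/20\\
$C_2(j)$ & 3/4 & 0 & 0 & 0 & 3/4\\
$C_3(j)$ & 4/3 & 4/3 & 0 & 4/3 & 0\\ \hline
$C_5(j)$ & 18/5 & 18/5 & 18/5 & 12/5 & 12/5\\
$C_X(j)$ & 3/2 & 2 & 3 & 1 & 3/2\\ \hline
\end{tabular}
\end{center}
\caption{\it Hypercharges and quadratic Casimirs. $C_5$ refers to $SU(5)$, and
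$C_X=C_5-C_1-C_2-C_3$ to the broken generators.}
\label{casimir}
\end{table}

\subsection{The Superheavy Spectrum}

Let $\epsilon$ denote the size of the soft terms. The potential without $D$-terms
is
\begin{equation}
U=|W_i+m\bar\phi_i|^2+(M_0^2-m^2)|\phi|^2+(A_0-3m)(W+\bar W).
\end{equation}
Near $v$, stationarity requires $W_{ij}(\bar W^i+m\phi^i)=O(\epsilon^2M_U)$. The
vector in brackets is a Standard Model singlet. No singlet is light and no broken
generator is a singlet, so $W_{ij}$ is invertible on singlets and the $D$-terms
vanish. The auxiliary fields are therefore
\begin{equation}
F^i=-\bar W^i=m\,v^i+O(\epsilon^2).
\label{F}
\end{equation}

\noindent{\it Chiral multiplets.}
The Hermitian part of the scalar mass matrix is
$W_{ij}\bar W^{ik}+M_0^2\delta_j^k$. By Eq.~(\ref{F}), the holomorphic part is
\begin{align}
U_{jk}&=W_{ijk}\bar W^i+m\,(2W_{jk}+v^iW_{ijk})+(A_0-3m)W_{jk}\nonumber\\
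&=B_0W_{jk}+O(\epsilon^2).
\label{B}
\end{align}
Every heavy chiral multiplet, of mass $M_k$, thus has the same soft parameters
$M_0^2$ and $B_0$, whatever the origin of its mass.

\medskip\noindent{\it Vector multiplets.}
The broken generators $T^\alpha$ form one irreducible real representation of the
Standard Model group. Hence the directions $e_\alpha=T^\alpha v/|T^\alpha v|$ are
orthonormal, and $M_X^2=2g^2|T^\alpha v|^2$ for each $\alpha$. Differentiating the
identity $W_i(T^\alpha\phi)^i=0$ and using Eq.~(\ref{F}) gives
$W_{ij}e_\alpha^j=m\,\bar e_{\alpha i}+O(\epsilon^2/M_U)$. The gaugino and the
fermion along $e_\alpha$ then have the mass matrix
\begin{equation}
{\cal M}=\begin{pmatrix}M_{1/2}&M_X\\ M_X&m\end{pmatrix}.
\end{equation}

The Hermitian scalar mass along $e_\alpha$ is $m^2+M_0^2$. One real component is
the massless Goldstone boson, so its partner $\sigma$ receives twice this amount
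from $U$. Adding the $D$-term,
\begin{equation}
m_\sigma^2=M_X^2+\delta,\qquad \delta=2(m^2+M_0^2).
\end{equation}
Mixing with other chiral multiplets is $O(\epsilon^2/M_U)$ in the fermion masses
and $O(\epsilon^2)$ in the squared scalar masses. It enters the propagators below
only at $O(\epsilon^4)$.

\subsection{Gaugino Masses}

Let $I_a(k)$ be the Dynkin indices of the heavy chiral multiplets, Goldstone
multiplets excluded, and let $c_a=(0,2,3)$. The broken generators have index
$5-c_a$, and the gauge couplings match as
\begin{equation}
\frac1{g_a^2}=\frac1{g^2}-\frac1{16\pi^2}\Big[\sum_kI_a(k)\ln\frac{M_k^2}{\mu^2}
-2(5-c_a)\ln\frac{M_X^2}{\mu^2}\Big].
\label{gmatch}
\end{equation}
This relation remains valid when couplings and masses are continued into
superspace, with $g_a^2\to g_a^2(1+M_a\theta^2+\dots)$~\cite{AGLR}. By
Eqs.~(\ref{F}) and (\ref{B}), the $\theta^2$ components of $\ln M_k^2$ and
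$\ln M_X^2$ are $-B_0$ and $M_{1/2}+m$. It follows that
\begin{equation}
\frac{M_a}{g_a^2}=\frac{M_5(\mu)}{g^2}
-\frac1{16\pi^2}\Big[B_0\sum_kI_a(k)+2(5-c_a)(M_{1/2}+m)\Big],
\end{equation}
where $M_5$ is the running $SU(5)$ gaugino mass. For minimal $SU(5)$ this
reproduces Eqs.~(19)--(21) of Ref.~\cite{Ellis}, without their Planck-suppressed
term.

The heavy, Goldstone and MSSM multiplets together fill complete $SU(5)$
representations, and the MSSM indices are $(33/5,7,6)$. Therefore
$\sum_kI_a(k)={\rm const}-(33/5,5,3)_a$. At $\mu=M_U$ we obtain
\begin{equation}
M_a=\frac{\alpha_a}{\alpha_U}\,\bar M
+\kappa\Big[\big(\tfrac{33}5,5,3\big)_a\,(A_0-m)+2c_a\,(M_{1/2}+m)\Big].
\label{gaugino}
\end{equation}
The Higgs sector enters only through the common constant
$\bar M=M_{1/2}\,[1+O(\kappa)]$.

\subsection{Scalar Masses}

\noindent{\it First generation.}
By (b), these sfermions meet the heavy fields only through gauge interactions.
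In Landau gauge, the heavy vector multiplets contribute the Euclidean self-energy
\begin{align}
\Pi(k)=g^2C_X\!\int\!\frac{d^dp}{(2\pi)^d}\Big\{&3\Delta
-4\,\frac{p\cdot(p+k)}{(p+k)^2}\,\Delta_\lambda\nonumber\\
&+\frac{\Delta_D-4\,[k^2-(k\cdot p)^2/p^2]\,\Delta}{(p+k)^2+M_0^2}\Big\}.
\end{align}
Here $\Delta=1/(p^2+M_X^2)$. To second order in the soft terms, the gaugino
propagator and the $D$-term interaction, including $\sigma$ exchange, are
\begin{align}
\Delta_\lambda&=\big[(p^2+{\cal M}^2)^{-1}\big]_{11}
=\Delta-M_{1/2}^2\Delta^2+(M_{1/2}+m)^2M_X^2\Delta^3,\\
\Delta_D&=\frac{p^2+\delta}{p^2+M_X^2+\delta}=p^2\Delta+\delta\,M_X^2\Delta^2.
\end{align}

We expand the integrand to second order in $k$ and $\epsilon$. The zeroth order
is $3\Delta-4\Delta+\Delta=0$. The terms in $k^2$, together with the expansion of
the light propagator in $M_0^2$, give
\begin{align}
&\Big\{k^2\Big[4\Big(1-\frac2d\Big)+\Big(\frac4d-1\Big)-4\Big(1-\frac1d\Big)\Big]
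-M_0^2\Big\}\frac{\Delta}{p^2}\nonumber\\
&\qquad=-(k^2+M_0^2)\frac{\Delta}{p^2}.
\end{align}
This is a wave-function factor and does not shift the mass. The remaining terms
are
\begin{equation}
4M_{1/2}^2\Delta^2-4(M_{1/2}+m)^2M_X^2\Delta^3+\delta\,M_X^2\Delta^2/p^2 .
\end{equation}
The subtracted integrals of $\Delta^2$, $M_X^2\Delta^3$ and $M_X^2\Delta^2/p^2$
are $\ln(\mu^2/M_X^2)$, $1/2$ and $1$, in units of $1/16\pi^2$. The mass shift is
therefore
\begin{equation}
\kappa\,C_X\Big[8M_{1/2}^2\ln\frac{\mu}{M_X}-2M_{1/2}^2-4M_{1/2}m+2M_0^2\Big].
\end{equation}

The only other one-loop graph is the hypercharge $D$-term tadpole, and it
vanishes. Charged heavy scalars come in pairs of opposite hypercharge with equal
diagonal masses. Their mass eigenstates, including $\sigma$ and the Goldstone
boson, are equal mixtures of the two members.

Adding the $SU(5)$ running from $\Min$ down to $\mu=M_U$, we find
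\begin{equation}
M_j^2=M_0^2+\eta\Big[C_5(j)\ln\frac{\Min}{M_U}+C_X(j)\ln\frac{M_U}{\hat M_X}\Big],
\qquad \eta=8\kappa M_{1/2}^2,
\label{scalar}
\end{equation}
where
\begin{equation}
\hat M_X=M_X\exp\frac{M_{1/2}^2+2M_{1/2}m-M_0^2}{4M_{1/2}^2}.
\label{hatX}
\end{equation}
No chiral mass, representation or Higgs self-coupling appears.

\medskip\noindent{\it The right-handed stau.}
By (d), $E_3$ has one further coupling to heavy fields, $y_tE_3U_3H_T$, where
$H_T$ is the triplet in ${\bf 5}_H$. It gives the wave-function factor
\begin{equation}
Z=1+\frac{3y_t^2}{16\pi^2}\Big(1-\ln\frac{M_T^2}{\mu^2}\Big).
\end{equation}
If several triplets mix, $\ln M_T$ stands for $\sum_k|u_k|^2\ln M_k$, where $u_k$
are the components of $H_T$ along the mass eigenstates. Equation~(\ref{B})
applies to all of them alike.

The mass shift is $-\ln Z|_{\theta^2\bar\theta^2}$~\cite{AGLR}, evaluated with
\begin{align}
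y_t^2&\to y_t^2\exp\big[-A_0(\theta^2+\bar\theta^2)+3M_0^2\theta^2\bar\theta^2\big],
\nonumber\\
M_T^2&\to M_T^2\exp\big[-B_0(\theta^2+\bar\theta^2)+2M_0^2\theta^2\bar\theta^2\big].
\end{align}
With $P=3M_0^2+A_0^2$, it equals
\begin{equation}
\frac{3y_t^2}{16\pi^2}\Big[P\Big(\ln\frac{M_T^2}{\mu^2}-1\Big)+2A_0B_0+2M_0^2\Big].
\end{equation}
Above $\mu$, the splitting between the generations runs with the slope
$(6y_t^2+4y_\tau^2)P/16\pi^2$. The gauge terms are the same for both, so that
\begin{align}
M_{E_3}^2-M_{E_1}^2&=-\frac{P}{16\pi^2}\Big[6y_t^2\ln\frac{\Min}{\hat M_T}
+4y_\tau^2\ln\frac{\Min}{M_U}\Big],\label{stau}\\
\hat M_T&=M_T\exp\frac{A_0^2-2A_0m-M_0^2}{2P}.\label{hatT}
\end{align}

\section{Reconstruction of the Superheavy Scales}

Unless stated otherwise, the soft parameters below are the MSSM values
extrapolated to $M_U$, which is the output of Ref.~\cite{A}. For numerical
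illustration we take SPS1a,
\[
M_{1/2}=250~{\rm GeV},\quad M_0=-A_0=100~{\rm GeV},\quad \alpha_U^{-1}=24.19,
\]
and add $m=100$~GeV. This gives $\kappa=3.29\cdot10^{-3}$,
$\eta=1645~{\rm GeV}^2$ and $\ln(\hat M_X/M_X)=0.41$. The point has since been
excluded by the LHC. We use it only because its expected errors are documented.

\subsection{Gauge Coupling Unification}

Setting $g_1=g_2$ in Eq.~(\ref{gmatch}), and using
$\sum_k[I_1(k)-I_2(k)]=-8/5$, gives
\begin{equation}
\ln\frac{M_U}{M_X}=\frac5{28}\sum_k\big[I_1(k)-I_2(k)\big]\ln\frac{M_X}{M_k}.
\label{MU}
\end{equation}
No small coupling multiplies the right-hand side. However precisely $M_U$ is
measured, it does not determine $M_X$. Even in minimal $SU(5)$, the replacement
$M_X\to cM_X$, $M_\Sigma\to M_\Sigma/c^2$ leaves all three couplings unchanged
once $g$ is readjusted.

\subsection{Gaugino and Scalar Mass Parameters: Top-down Approach}

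Equations~(\ref{gaugino}) and (\ref{scalar}) replace the tree-level universality
conditions. The corrections are much larger than the projected errors. At SPS1a,
$M_2-M_1=5.7$~GeV, while the error of Ref.~\cite{A} on this difference is about
$0.3$~GeV. Even for $\Min=M_X=M_U$ one finds $M_{E_1}=89$~GeV and
$M_{L_1}=95$~GeV, to be compared with the fit result $M_0=100.0\pm0.2$~GeV.

Three relations survive in all theories obeying (a)--(c), and they test these
assumptions:
\begin{align}
&12M_2-5M_1-7\,\frac{\alpha_U}{\alpha_3}M_3=6\kappa\,(M_{1/2}+A_0),\\
&M_Q^2-M_U^{\prime\,2}=M_D^2-M_L^2=\tfrac12\,(M_U^{\prime\,2}-M_E^2).
\label{rules}
\end{align}
From here on, $Q,U,D,L,E$ without an index refer to the first generation, and
$M_U'$ denotes the up-squark parameter, to distinguish it from the scale $M_U$.

\subsection{Gaugino and Scalar Mass Parameters: Bottom-up Approach}

The central observable is
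\begin{equation}
\DX=3M_Q^2-2M_U^{\prime\,2}-M_D^2+M_L^2-M_E^2 .
\end{equation}
By Table~\ref{casimir}, its weights $w_j$ sum to zero within each $SU(5)$
multiplet, and
\begin{align}
&\sum w_jY_j=\sum w_jC_3(j)=0,\nonumber\\
&\sum w_jC_2(j)=3,\quad \sum w_jC_1(j)=-1,\quad \sum w_jC_X(j)=-2.
\label{weights}
\end{align}
Thus $M_0$ and $\Min$ drop out of $\DX$. So do the gluino mass and the
hypercharge trace $S={\rm Tr}\,Ym^2$ in its one-loop running.

Equations~(\ref{gaugino}), (\ref{scalar}) and (\ref{stau}) can now be solved in
sequence:
\begin{align}
m&=\frac5{28}\Big[\frac{M_2-M_1}{\kappa}-4M_{1/2}\Big]+\frac27A_0,\label{invm}\\
\ln\frac{\hat M_X}{M_U}&=\frac{\DX}{2\eta}=\frac{2\,(M_Q^2-M_E^2)}{3\eta},
\label{invX}\\
\frac45\ln\frac{\Min}{M_U}&=\ln\frac{\hat M_X}{M_U}+\frac{2\,(M_E^2-M_L^2)}{3\eta},
\label{invin}\\
\ln\frac{\hat M_T}{\Min}&=\frac{8\pi^2\,(M_{E_3}^2-M_{E_1}^2)}{3y_t^2P}
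+\frac{2y_\tau^2}{3y_t^2}\ln\frac{\Min}{M_U}.\label{invT}
\end{align}
The last equation requires $P\neq0$. The masses $M_X$ and $M_T$ then follow from
Eqs.~(\ref{hatX}) and (\ref{hatT}). At this order $M_{1/2}$, $M_0$ and $A_0$ on
the right-hand sides may be replaced by the measured $M_1$, $M_L$ and $A_t$. The
corrected value of $M_0$ is given by the invariant of Ref.~\cite{Carena}, from
which both logarithms in Eq.~(\ref{scalar}) cancel:
\begin{equation}
5M_0^2=-6M_Q^2-3M_U^{\prime\,2}+9M_D^2+6M_L^2-M_E^2 .
\end{equation}

This is the main result. The solution is unique and uses no information on the
Higgs sector. It fixes the factor $M_X^4/\alpha_U^2$ that sets the lifetime for
$p\to e^+\pi^0$. In minimal $SU(5)$ it also separates $M_X$ from $M_\Sigma$, and
it gives a value of $M_T$ that can be compared with the one from the gauge
couplings.

\medskip\noindent{\it Interludium: widely split spectra.}
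Chiral multiplets far below $M_X$ generate large logarithms beyond NLO. We bound
them using one-loop running with tree-level matching, which sums all leading
logarithms. Assumption (c) is not needed here. It suffices that the soft terms
are $SU(5)$ symmetric at $M_X$.

Let $t=\ln(\mu/\mu_0)$, with $\mu_0$ the superpartner scale, and let $t_X$ and
$t_k$ correspond to $M_X$ and $M_k$. Bars denote the MSSM extrapolation of the
weak-scale data. The true couplings are
\begin{equation}
\alpha_a^{-1}=\bar\alpha_a^{-1}-\nu_a,\qquad
\nu_a(t)=\frac1{2\pi}\sum_{t_k<t}I_a(k)\,(t-t_k)\ge0 .
\end{equation}
The ratios $M_a/\alpha_a$ have a common constant value $\Lambda$. Apart from the
couplings, the extra fields affect the sfermion running only through $S$.
Equation~(\ref{weights}) then gives
\begin{equation}
\frac{d\DX}{dt}=-\frac2\pi\Lambda^2f,\qquad f=3\alpha_2^3-\alpha_1^3 .
\end{equation}

The true $\DX$ vanishes at $t_X$. The extrapolated one vanishes at some
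$t_{\rm app}$, which defines the apparent mass $M_{\rm app}$. Both start from the
same measured value, so
\begin{equation}
\int_{t_X}^{t_{\rm app}}\bar f\,dt
=\int_0^{t_X}\big[3(\alpha_2^3-\bar\alpha_2^3)-(\alpha_1^3-\bar\alpha_1^3)\big]\,dt .
\label{identity}
\end{equation}
Both electroweak couplings increase up to their common value $\alpha_G$ at $t_X$.
Hence, for $a=1,2$,
\begin{align}
&0\le\alpha_a^3-\bar\alpha_a^3
=\nu_a\,\alpha_a\bar\alpha_a(\alpha_a^2+\alpha_a\bar\alpha_a+\bar\alpha_a^2)
\le3\alpha_G^4\,\nu_a,\\
&\int_0^{t_X}\nu_a\,dt=\frac{s_a}{4\pi},\qquad
s_a=\sum_{M_k<M_X}I_a(k)\ln^2\frac{M_X}{M_k}.
\end{align}
If $\bar f\ge f_0>0$ between $t_X$ and $t_{\rm app}$, Eq.~(\ref{identity}) implies
\begin{equation}
-\frac{3\alpha_G^4}{4\pi f_0}\,s_1\;\le\;\ln\frac{M_{\rm app}}{M_X}
\;\le\;\frac{9\alpha_G^4}{4\pi f_0}\,s_2
\label{bound}
\end{equation}
for every chiral spectrum. To first order in $\alpha_U$ the shift is
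$(3\alpha_U/8\pi)(3s_2-s_1)$, so neither coefficient can be improved at weak
coupling.

At SPS1a, $\bar f$ decreases throughout the window $|\ln(\mu/M_U)|\le3$ and ends
just above $1.66\,\alpha_U^3$. If both scales lie in this window, the limits in
Eq.~(\ref{bound}) are $-0.006\,r^4s_1$ and $+0.018\,r^4s_2$, with
$r=\alpha_G/\alpha_U$.

As an example, take the ${\bf 75}$ of the missing-partner model. Its electroweak
components have $(I_1,I_2)=(0,16)$, $(10,0)$ and $(10,6)$, with masses $M_\Sigma$,
$0.8M_\Sigma$ and $0.4M_\Sigma$~\cite{Pok}. For $M_\Sigma=M_X$ this multiplet
contributes $1.05$ to Eq.~(\ref{MU}). It has $s_1=8.9$ and $s_2=5.0$, and shifts
$\ln M_{\rm app}$ by only $0.03$. For large multiplets far below $M_X$, on the
other hand, $s_a$ can exceed $100$ and the advantage is lost.

We have not computed the remaining corrections beyond NLO. They are of order
$\kappa$ times a Dynkin index or Casimir of the heavy sector, and they grow with
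$\ln(\Min/M_U)$. For $\Min=100\,M_U$ we estimate an effect of order
$4\kappa C\ln(\Min/M_U)\simeq0.3$ on $\ln M_X$, taking the adjoint Casimir $C=5$.
For such large $\Min$, Eqs.~(\ref{invin}) and (\ref{invT}) also acquire a
dependence on the $SU(5)$ beta function.

\medskip\noindent{\it Accuracies.}
Table~\ref{errors} follows by linear propagation of the errors published in
Ref.~\cite{A}, with correlations neglected. These figures are estimates, and no
new simulation is involved.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c||l|c|}
\hline
Quantity & Input & Error\\ \hline\hline
$m$ & $M_1,\ M_2,\ A_t$ & 20 GeV\\
$\ln(M_X/\Min^{4/5})$ & selectron and Higgs parameters & 0.3\\
$\ln(M_T/\Min)$ & $M_{E_3},\ M_{E_1}$ (mass errors only) & 0.25\\
$\ln M_X$ & $M_Q,\ M_E$ & 2\\ \hline
$\ln M_X$ & $\DX$, squark masses known to 0.3 GeV & 0.4\\ \hline
\end{tabular}
\end{center}
\caption{\it Estimated experimental errors at SPS1a. The first four rows use the
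``LHC+LC'' accuracies of Ref.~\cite{A}. The last row assumes improved squark
measurements.}
\label{errors}
\end{table}

\begin{itemize}
\item The errors $0.15$, $0.25$ and $40$~GeV on $M_1$, $M_2$ and $A_t$ give
$\delta m\simeq20$~GeV. This contributes $0.04$ to $\delta\ln M_X$.

\item The weak-scale error on $M_E^2-M_L^2$ is $83~{\rm GeV}^2$, and the wino mass
adds about $60~{\rm GeV}^2$. The extrapolation also contains the term
$\frac3{22}[1-\alpha_1(\mu_0)/\alpha_U]\,S(M_U)\simeq0.08\,S(M_U)$. By
Eq.~(\ref{scalar}), $S(M_U)=M_{H_2}^2-M_{H_1}^2$ up to a small third-generation
threshold, and this difference has an error of $8400~{\rm GeV}^2$. The total of
$680~{\rm GeV}^2$ is to be divided by $3\eta/2=2470~{\rm GeV}^2$.

\item The stau splitting has an error of $96~{\rm GeV}^2$. For
$y_t(M_U)\simeq0.5$ the slope in Eq.~(\ref{stau}) is $380~{\rm GeV}^2$. Errors from
$A_0$ and $\tan\beta$ come in addition.

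\item The errors $23$ and $12$~GeV on $M_Q$ and $M_E$ give
$\delta(M_Q^2-M_E^2)\simeq5200~{\rm GeV}^2$.

\item Flavour-resolved squark masses known to $0.3$~GeV would give
$\delta\DX\simeq1300~{\rm GeV}^2$, to be divided by $2\eta=3290~{\rm GeV}^2$.
Supersymmetric QCD corrections common to all squarks cancel in $\DX$.
\end{itemize}

\section{Summary}

The reconstruction of supersymmetric theories need not end at the crossing point
of the gauge couplings. For $SU(5)$ with mSUGRA soft terms, the extrapolated
gaugino and sfermion parameters determine the gravitino mass, the $X$ boson mass
and the scale of universality at NLO, for any superheavy Higgs sector. With
minimal third-generation couplings they determine the triplet mass as well. The
Higgs sector displaces the gauge-coupling estimate of $M_X$ at order one, but it
displaces the sfermion estimate only at order $\alpha_U$, with leading logarithms
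bounded by Eq.~(\ref{bound}).

With the accuracies of Ref.~\cite{A}, the gravitino mass would be measured to
about 20\% and $M_X/\Min^{4/5}$ to about 30\%. The mass $M_X$ alone would be known
only within a factor of eight. Predicting the gauge-mediated proton lifetime
within a factor of five requires squark masses accurate to about $0.3$~GeV, and a
superheavy spectrum compact enough for the higher orders to be small.
Planck-suppressed terms in the gauge kinetic function and hidden-sector
renormalization~\cite{CRS} lie outside our assumptions.

\end{document}
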